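\documentclass[12pt]{article}
\usepackage{hyperref,amssymb,amsmath,amsthm}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\ind}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Persistence of an integrated random walk bridge:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Aurzada, Dereich and Lifshits: if a simple random walk and its integral both vanish at time $4n$, then the integral stays non-negative with probability of order $n^{-1/2}$. The proof consists of two counting arguments with cyclic shifts and an estimate for a product of cosines.
\end{abstract}

\section{Introduction and main result}
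\subsection{Introduction}

A persistence problem asks how fast the probability
$$
\P(A_1\geq 0,\ldots,A_n\geq 0)
$$
decays for a given process $A$; see \cite{AS} for a survey. We deal with an integrated random walk that is pinned at both ends. This case arises from polymer models with Laplacian interaction \cite{CD}.

Let $X_1,X_2,\ldots$ be independent and uniform on $\{-1,1\}$. Put $S_k:=X_1+\dots+X_k$ and $A_k:=S_1+\dots+S_k$, with $S_0=A_0=0$. We write $a_n\approx b_n$ if $a_n/b_n$ lies between two positive constants for all large $n$. Our aim is a simple proof of the following result of Aurzada, Dereich and Lifshits \cite{ADL}.

\begin{thm}\label{thm:main}
As $n\to\infty$,
$$
\P\left(A_1\geq 0,\ldots,A_{4n}\geq 0 \mid A_{4n}=S_{4n}=0\right)\approx n^{-1/2}.
$$
\end{thm}

The exponent $1/2$ was conjectured by Caravenna and Deuschel \cite{CD}. Without the pinning the order is $n^{-1/4}$, as shown by Sinai \cite{Sinai}. The proof in \cite{ADL} combines Sinai's theorem with a local limit theorem for $(S_n,A_n)$, moment bounds under the positivity constraint, and an invariance principle for the pinned process. Denisov and Wachtel \cite{DW} outline how their potential theory gives sharp asymptotics for bridges of more general walks.

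The closest earlier work consists of two papers by Donderwinkel and Kolesnik. In \cite[Section~3.3]{DKa} they find the order of the number of tournament score sequences, and they note that their scheme also gives a simpler proof of Theorem~\ref{thm:main}. It shifts the excursions of the walk cyclically and removes ties by adding a few steps at both ends. It then needs the order of the mean reciprocal number of zeros of the pinned walk, which comes from a separate limit theorem. In \cite{DKb} they determine the exact asymptotics in Theorem~\ref{thm:main}. They obtain a generating function identity from a renewal decomposition and a bijection with bridges whose area is divisible by their length. To this identity they apply von Sterneck's counting formula and a Tauberian theorem of Hawkes and Jenkins \cite{HJ}. Both proofs also rely on the local limit theorem of \cite{ADL}.

We borrow one idea from each paper: the divisible areas from \cite{DKb} (see also \cite{BDK}), and the added steps from \cite{DKa}. The use of cyclic shifts in such problems goes back to Raney \cite{Raney} and to Kleitman's remarks appended to \cite{Moser}. Our contribution has two parts. First, the two ideas together give a direct two-sided bound, so that the generating functions, the Tauberian theorem and the number of zeros all drop out. Second, one short lemma then replaces both the local limit theorem and von Sterneck's formula. The only result we quote is Stirling's formula. We prove Theorem~\ref{thm:main} in full, but do not recover the limiting constant of \cite{DKb}.

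The next subsection explains the argument. Section~\ref{sec:local} contains its analytic part, and Section~\ref{sec:main} completes the proof by counting.

\subsection{Overview of the proof and notation}

Throughout, $N:=4n$. We regard $S_k$ and $A_k$ as functions of the step sequence $x\in\{-1,1\}^N$, so that a set $E$ of such sequences has probability $\P(E)=16^{-n}|E|$. Define
\begin{align*}
\cZ_n&:=\{S_N=0,\ A_N=0\},\\
\cZ_n^+&:=\cZ_n\cap\{A_1\geq0,\ldots,A_N\geq 0\},\\
\cM_n&:=\{S_N=0,\ A_N\in N\Z\}.
\end{align*}
Theorem~\ref{thm:main} says that $\P(\cZ_n^+)/\P(\cZ_n)\approx n^{-1/2}$.

Extend $x$ periodically by $x_{j+N}:=x_j$, which defines $S_k(x)$ and $A_k(x)$ for all $k\geq0$. The cyclic shift $\theta_kx:=(x_{k+1},\ldots,x_{k+N})$ satisfies $S_j(\theta_kx)=S_{k+j}(x)-S_k(x)$. Summing gives
\begin{equation}\label{eqn:shift}
A_j(\theta_kx)=A_{k+j}(x)-A_k(x)-jS_k(x),\qquad j,k\geq 0.
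\end{equation}
If $S_N(x)=0$, then $k\mapsto S_k(x)$ has period $N$, and therefore
\begin{equation}\label{eqn:total}
S_N(\theta_kx)=0,\qquad A_N(\theta_kx)=A_N(x)-NS_k(x).
\end{equation}
In particular, $\cM_n$ is invariant under shifts.

The idea is that $\cZ_n^+$ contains roughly one sequence from each shift orbit in $\cM_n$. Every orbit meets $\cZ_n^+$, and this gives the lower bound. After four steps are added, different elements of $\cZ_n^+$ lie in different orbits of full length, and this gives the upper bound. The result is
$$
\frac{\P(\cM_n)}{4n}\ \leq\ \P(\cZ_n^+)\ \leq\ \frac{4\,\P(\cM_{n+1})}{n+1}.
$$
What remains concerns only the endpoint $(S_N,A_N)$ and is settled by the following local estimates.

\begin{prop}\label{prop:local}
We have $\P(\cZ_n)\approx n^{-2}$ and $\P(\cM_n)\approx n^{-3/2}$.
\end{prop}

\section{Local estimates for $(S_N,A_N)$}\label{sec:local}
\subsection{Proof of the local estimates (Proposition~\ref{prop:local})}

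As in \cite{ADL}, we use Fourier inversion. Let $w_j:=\frac{N+1}{2}-j$ and $T:=\sum_{j=1}^Nw_jX_j$, and put
$$
f(s,t):=\E\, e^{i(sS_N+tT)/2}=\prod_{j=1}^N\cos\frac{s+w_jt}{2}.
$$
Since $A_N=\sum_{j=1}^N(N+1-j)X_j=T+\frac{N+1}2S_N$, we have $A_N=T$ on $\{S_N=0\}$. Moreover, $S_N/2$ and $A_N/2$ are integers, because $S_k\equiv k \pmod 2$ and both $N$ and $N(N+1)/2$ are even. Hence
$$
\psi(t):=\E\left[e^{itA_N/2}\,\ind_{\{S_N=0\}}\right]=\frac1{2\pi}\int_{-\pi}^{\pi}f(s,t)\,ds .
$$
For an integer $a$, the average of $e^{ita}$ over $t\in[-\pi,\pi]$ is $\ind_{\{a=0\}}$, and its average over the $2n$ points $t=\pi k/n$, $-n<k\leq n$, is $\ind_{\{a\in 2n\Z\}}$. Taking $a=A_N/2$, we get
\begin{equation}\label{eqn:inversion}
\P(\cZ_n)=\frac{1}{4\pi^2}\int_{-\pi}^{\pi}\int_{-\pi}^{\pi}f(s,t)\,ds\,dt,
\qquad
\P(\cM_n)=\frac1{2n}\sum_{-n<k\leq n}\psi\Big(\frac{\pi k}{n}\Big).
\end{equation}

Let $R:=[-1,1]\times[-\frac1n,\frac1n]$. Lemma~\ref{lem:cos} below shows that $f$ has Gaussian upper and lower bounds on $R$, and that $|f|\leq e^{-n/5}$ on the rest of $[-\pi,\pi]^2$.

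Consider the integral in \eqref{eqn:inversion}. The substitution $u=n^{1/2}s$, $v=n^{3/2}t$ maps $R$ onto $[-\sqrt n,\sqrt n]^2$, so the Gaussian bounds give
$$
n^{-2}\iint_{[-1,1]^2}e^{-C(u^2+v^2)}\,du\,dv\ \leq\ \iint_R f(s,t)\,ds\,dt\ \leq\ \frac{\pi}{c}\,n^{-2}.
$$
The complement of $R$ contributes $O(e^{-n/5})$. Thus $\P(\cZ_n)\approx n^{-2}$.

In the sum in \eqref{eqn:inversion}, each $k\neq0$ has $|\pi k/n|>1/n$, whence $|\psi(\pi k/n)|\leq e^{-n/5}$. Also $\psi(0)=\P(S_N=0)$. By Stirling's formula,
$$
\P(\cM_n)=\frac1{2n}\binom{4n}{2n}16^{-n}+O(e^{-n/5})\approx n^{-3/2}.\eqno\Box
$$

\subsection{An auxiliary lemma}

\begin{lem}\label{lem:cos}
There are constants $c,C>0$ such that, for all $n\geq1$,
\begin{align}
e^{-C(ns^2+n^3t^2)}\leq f(s,t)&\leq e^{-c(ns^2+n^3t^2)} &&\text{on } R,\label{eqn:inside}\\
|f(s,t)|&\leq e^{-n/5} &&\text{on } [-\pi,\pi]^2\setminus R.\label{eqn:outside}
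\end{align}
\end{lem}

\begin{proof}
The weights $w_j$ are symmetric about $0$ and satisfy $|w_j|<2n$. On $R$ we therefore have $|s+w_jt|/2\leq 3/2<\pi/2$. The function $-u^{-2}\ln\cos u$ extends to a continuous positive function on $[-3/2,3/2]$. So $f>0$ on $R$, and $-\ln f$ lies between two positive constant multiples of
$$
\sum_{j=1}^N(s+w_jt)^2=4n\,s^2+\frac{16n^3-n}{3}\,t^2 .
$$
This proves \eqref{eqn:inside}.

For \eqref{eqn:outside} we use a standard device from the theory of concentration functions (cf.\ \cite{Halasz}). Since
$$
\cos^2\frac u2=1-\frac{1-\cos u}{2}\leq \exp\Big\{-\frac{1-\cos u}{2}\Big\},
$$
the symmetry of the weights yields
$$
|f(s,t)|\leq\exp\Big\{-\frac14\sum_{j=1}^N\big(1-\cos(s+w_jt)\big)\Big\}
=\exp\Big\{-n+\frac{D(t)\cos s}{4}\Big\},
$$
where
$$
D(t):=\sum_{j=1}^N\cos(w_jt)=\frac{\sin(2nt)}{\sin(t/2)},\qquad D(0)=4n.
$$
As $1-\pi/4>1/5$, it is enough to check that $D(t)\cos s\leq\pi n$ on $[-\pi,\pi]^2\setminus R$. If $1/n<|t|\leq\pi$, then $|\sin(t/2)|\geq|t|/\pi$ gives $|D(t)|\leq\pi n$. Otherwise $|t|\leq 1/n$ and $1<|s|\leq\pi$. Then $|2nt|<\pi$, so $0\leq D(t)\leq 4n$ and $D(t)\cos s\leq 4n\cos 1<\pi n$.
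\end{proof}

\section{Proof of the main theorem}\label{sec:main}
\subsection{Proof of the upper bound}

Let $\cI_n$ be the set of $y\in\cZ_n^+$ with $(S_k(y),A_k(y))\neq(0,0)$ for all $0<k<N$. Suppose that $y\in\cI_n$, $0\leq k<N$ and $\theta_ky\in\cZ_n^+$. Then $S_k(y)=0$ by \eqref{eqn:total}, and \eqref{eqn:shift} gives
$$
0\leq A_{N-k}(\theta_ky)=-A_k(y)\leq 0.
$$
So $(S_k(y),A_k(y))=(0,0)$, which forces $k=0$.

It follows that the sequences $\theta_ky$ with $y\in\cI_n$ and $0\leq k<N$ are all different. Indeed, if $\theta_ky=\theta_ly'$ with $k\geq l$, then $\theta_{k-l}y=y'\in\cZ_n^+$, so $k=l$ and $y=y'$. All these sequences belong to $\cM_n$. Hence, for every $n$,
\begin{equation}\label{eqn:irr}
4n\,|\cI_n|\leq|\cM_n|.
\end{equation}

Now take $x\in\cZ_n^+$ and put $y:=(1,-1,x_1,\ldots,x_N,-1,1)$. At times $1,\ldots,N+4$, the pair $(S(y),A(y))$ takes the values
$$
(1,1),\qquad \big(S_j(x),A_j(x)+1\big)\ \text{ for } j=0,\ldots,N,\qquad(-1,0),\qquad(0,0).
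$$
Thus $y\in\cI_{n+1}$, and so $|\cZ_n^+|\leq|\cI_{n+1}|$. By \eqref{eqn:irr} with $n+1$ in place of $n$, we get $|\cZ_n^+|\leq|\cM_{n+1}|/(4n+4)$. Proposition~\ref{prop:local} now gives
$$
\frac{\P(\cZ_n^+)}{\P(\cZ_n)}\leq\frac{4\,\P(\cM_{n+1})}{(n+1)\,\P(\cZ_n)}\approx\frac{n^{-3/2}}{n\cdot n^{-2}}=n^{-1/2}.
$$

\subsection{Proof of the lower bound}

Fix $x\in\cM_n$ and let $m:=A_N(x)/N$, which is an integer. Since $S_k(x)$ has period $N$ and mean $m$ over a period, the sequence
$$
F_k:=A_k(x)-mk,\qquad k\geq0,
$$
has period $N$ as well. Choose $k\geq1$ at which it is minimal. The inequalities $F_k\leq F_{k-1}$ and $F_k\leq F_{k+1}$ say that
$$
S_k(x)\leq m\leq S_{k+1}(x).
$$
The outer terms are consecutive integers, so one of them equals $m$. If $S_{k+1}(x)=m$, then $F_{k+1}=F_k$, and we replace $k$ by $k+1$. In either case $F_k$ is minimal and $S_k(x)=m$. By \eqref{eqn:shift},
$$
A_j(\theta_kx)=F_{k+j}-F_k\geq0,\qquad 1\leq j\leq N,
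$$
with equality for $j=N$. Also $S_N(\theta_kx)=0$ by \eqref{eqn:total}, so $\theta_kx\in\cZ_n^+$.

Every element of $\cM_n$ is therefore a cyclic shift of an element of $\cZ_n^+$, and $|\cM_n|\leq 4n\,|\cZ_n^+|$. By Proposition~\ref{prop:local},
$$
\frac{\P(\cZ_n^+)}{\P(\cZ_n)}\geq\frac{\P(\cM_n)}{4n\,\P(\cZ_n)}\approx n^{-1/2}.
$$
This completes the proof of Theorem~\ref{thm:main}.\hfill$\Box$

\end{document}
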